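\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1truein]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rksat}{\mathrm{rk}\text{-}\mathrm{sat}}

\title{Weak saturation rank:\\ the slope is a minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak $F$-saturation rank of $K_n$ is the best lower bound on the weak saturation number $\wsat(K_n,F)$ that Kalai's matroid method can give. Terekhov and Zhukovskii proved that, for large $n$, it equals $a_Fn+C_F$ with integer $a_F$ and $C_F$, and deduced that the method fails for infinitely many connected graphs $F$. We give a shorter proof of their theorem. Instead of deriving and solving a recurrence, we read off $a_F$ as a minimum degree in a basis. We also show that, with high probability, the weak saturation rank of a dense random graph is within $O(\log n)$ of that of $K_n$, which answers a question from their paper.
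\end{abstract}

\section{Introduction}
\label{sc:intro}

Graph bootstrap percolation is a monotone cellular automaton on the edges of a graph that goes back to Bollob\'{a}s~\cite{bol}. Fix a host graph $G$ and a pattern graph $F$. A spanning subgraph $H\subset G$ is {\it weakly $F$-saturated} in $G$ if the remaining edges of $G$ can be added to it one by one so that each of them, when added, lies in a copy of $F$. The least number of edges in such an $H$ is the {\it weak $F$-saturation number} $\wsat(G,F)$. Throughout, $[n]=\{1,\ldots,n\}$ is the vertex set of $K_n$, and $F$ has $v$ vertices and at least one edge. (For edgeless $F$ the process is trivial and the theorem below does not hold.)

Lower bounds on weak saturation numbers usually come from linear algebra; see~\cite{Alon85,Frankl82,Kalai85} for cliques and~\cite{BBMR,KMM} for other applications. Kalai~\cite{Kalai85} expressed the method in terms of matroids. In a matroid $M$ with rank function $\rk_M$, a set $A$ {\it spans} an element $e$ if $\rk_M(A\cup\{e\})=\rk_M(A)$. A matroid on $E(G)$ is {\it weakly $F$-saturated} if, in every copy of $F$ in $G$, each edge is spanned by the other edges of the copy. Following~\cite{TZrank}, we write $\rksat(G,F)$ for the largest rank of such a matroid and call it the {\it weak $F$-saturation rank} of $G$. An edge added during the process never raises the rank, which gives Kalai's bound.

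\begin{lemma}[\cite{Kalai85}]
The inequality $\rksat(G,F)\leq\wsat(G,F)$ holds for all $G$ and $F$.
\label{lm:Kalai}
\end{lemma}

Terekhov and Zhukovskii~\cite{TZrank} showed that $\rksat(K_n,F)$ is eventually a linear function of $n$ with an {\it integer} slope. The limit $c_F=\lim_{n\to\infty}\wsat(K_n,F)/n$, which exists by~\cite{Alon85}, need not be an integer~\cite{TZ}. Hence there are infinitely many connected $F$ such that, for some $\varepsilon=\varepsilon(F)>0$ and $G=K_n$ with $n$ large,
\begin{equation}
\rksat(G,F)<(1-\varepsilon)\wsat(G,F).
\label{eq:fails}
\end{equation}
This obstacle has led to versions of the method based on multigraphs~\cite{TZrank} and polymatroids~\cite{Ter}.

The only proof of this theorem that we know of is the one in~\cite{TZrank}. (References to its statements follow the arXiv version.) Write $f(n)=\rksat(K_n,F)$. That proof chooses a basis whose edges all meet $[v]$, finds a vertex of small degree by averaging, and deletes it to obtain the recurrence
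$$
f(n-1)\geq f(n)-\left\lfloor\frac{f(n)}{n-v}\right\rfloor.
$$
A separate claim then solves the recurrence in two rounds. The ratio $f(n)/(n-v)$ is shown to be monotone, so its integer part stabilises; after that, the remainder of $f(n)$ modulo $n-v$ is shown to be monotone, so it stabilises too.

In Section~\ref{sc:graphs} we dispense with this recurrence and with both rounds of its analysis. The choice of the basis and the idea of deleting a vertex are taken from~\cite{TZrank}. What is new is that we follow the minimum degree itself, rather than estimate it through $f(n)$. It takes only finitely many values, and the largest one that occurs infinitely often is the slope. The slope is thus an integer by definition, and the rest of the proof takes three sentences. For a single {\it symmetric} matroid, eventual linearity of the rank was known earlier~\cite{Kalai85,KRT}, and Garamv\"{o}lgyi~\cite[Lemma 2.1]{Gar} proves it by expressing the slope through the minimum degrees of circuits. Our choice of the slope is similar in spirit, but here the matroids need not be symmetric, and those for different $n$ need not be related.

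Section~\ref{sc:graphs} also contains a self-contained derivation of~\eqref{eq:fails}. The later sections are not needed for the main theorem. In Section~\ref{sc:random} we apply it to random graphs, in Section~\ref{sc:other} we carry its proof over to hypergraphs and multipartite graphs, and in Section~\ref{sc:questions} we pose two questions.

\section{Weak saturation rank of complete graphs}
\label{sc:graphs}

From matroid theory we use only that spanning is monotone and transitive, and that a set spanning all elements contains a basis. We also note that, by definition, a weakly $F$-saturated matroid remains so when restricted to the edges of a subgraph.

\begin{theorem}[{\cite[Theorem 2.1]{TZrank}}]
Let $F$ be a graph with at least one edge. There are integers $a_F$, $C_F$, $N_F$ such that
$$
\rksat(K_n,F)=a_Fn+C_F\quad\text{for all }n\geq N_F.
$$
\label{th:main}
\end{theorem}

\begin{proof}
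For each $n>v$, take a weakly $F$-saturated matroid on $E(K_n)$ of the largest rank $f(n)$. An edge disjoint from $[v]$ lies in a copy of $F$ whose other vertices are in $[v]$, so it is spanned by the edges that meet $[v]$. Hence some basis $B_n$ consists of edges that meet $[v]$. Let $d_n\in\{0,1,\ldots,v\}$ be the minimum degree in $B_n$ of a vertex outside $[v]$. Then
\begin{equation}
d_n(n-v)\;\leq\; f(n)\;\leq\; f(n-1)+d_n.
\label{eq:two-sided}
\end{equation}
The left inequality holds because no edge of $B_n$ has both ends outside $[v]$. The right one holds because deleting a vertex of degree $d_n$ leaves $f(n)-d_n$ independent edges in a weakly $F$-saturated matroid on a copy of $K_{n-1}$.

Let $a$ be the largest value that $d_n$ takes infinitely often. The integer sequence $f(n)-an$ is eventually non-increasing by the right inequality, and is at least $-av$ infinitely often by the left one. Therefore it is eventually constant.
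\end{proof}

\begin{remark}
The proof describes the slope: $a_F$ is the largest $a\geq0$ such that, for every $t$, the edges of $K_{a,t}$ are independent in some weakly $F$-saturated matroid on $E(K_{a+t})$. Indeed, if $d_n=a_F$ and $n\geq v+t\binom{v}{a_F}$, then $B_n$ contains $K_{a_F,t}$ by the pigeonhole principle. Conversely, if $at\leq f(a+t)$ for all $t$, then $a\leq a_F$.
\end{remark}

Let us now deduce~\eqref{eq:fails}. The {\it dumb-bell} $D_k$ is the connected graph formed by two disjoint $k$-cliques and one edge between them, the {\it bridge}. The lower bound on its weak saturation number given below is known~\cite{PikhurkoPhD,TZ,TZrank}. For completeness we prove it, by a special case of the argument from~\cite{TZ}.

\begin{corollary}
For even $k\geq4$ and large $n$,
$$
\rksat(K_n,D_k)\leq\frac{k-2}{2}\,n+O(1)\quad\text{and}\quad\wsat(K_n,D_k)\geq\frac{k-1}{2}\,n.
$$
In particular, \eqref{eq:fails} holds for $G=K_n$, $F=D_k$ and $\varepsilon=1/k$.
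\label{cor:fails}
\end{corollary}

\begin{proof}
Set $\gamma=(k-1)/2$. If $n\geq2k$ is divisible by $k$, partition $[n]$ into $k$-cliques. Their $\gamma n$ edges span every weakly $D_k$-saturated matroid, since any other edge is the bridge between two of the cliques. So the integer $a_{D_k}$ is at most $\gamma$, and hence at most $(k-2)/2$.

For the second bound, observe that every non-empty $S\subset V(D_k)$ meets at least $\gamma|S|+1$ edges of $D_k$. Indeed, $S$ meets exactly $\gamma|S|+b/2$ edges of the two cliques, where $b$ counts those with just one end in $S$. Either $b\geq k-1\geq2$, or $S$ is a union of whole cliques and also meets the bridge.

Let $H$ be weakly $D_k$-saturated in $K_n$, $n\geq k$, and let $U\subset[n]$ be a maximal set with $|E(H[U])|\geq\gamma|U|$ (the empty set has this property). Suppose that an edge not inside $U$ is added during the process. Let $e$ be the first such edge, let $D$ be a copy of $D_k$ that it creates, and set $S=V(D)\setminus U\neq\varnothing$. Apart from $e$, all edges of $D$ that meet $S$ belong to $H$. Thus $U\cup S$ contradicts the maximality of $U$. So $H$ contains all edges not inside $U$. There are at least $(n-|U|)(n-1)/2\geq\gamma(n-|U|)$ of them, whence $|E(H)|\geq\gamma n$.
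\end{proof}

\subsection{Subset-closed families of matroids}

The proof of Theorem~\ref{th:main} changes a matroid only by deleting a vertex. It therefore applies word for word when the rank is maximised over a family of matroids that is closed under this operation and has a weakly $F$-saturated member on $E(K_n)$ for every $n$. Examples are all linear matroids and the matroids representable over a given field. This recovers~\cite[Theorem 2.4 and Corollary 2.5]{TZrank}.

\section{Weak saturation rank of dense random graphs}
\label{sc:random}

Fix $p\in(0,1)$ and let $G_n\sim G(n,p)$. As usual, {\it whp} means with probability tending to $1$. It is shown in~\cite[Section 4]{TZrank} that whp $\rksat(G_n,F)\leq\lfloor c_F\rfloor n+(\log n)^{O(1)}$, using an estimate of weak saturation numbers from~\cite{KMMT} for all large induced subgraphs of $G_n$. In~\cite[Section 6]{TZrank} the authors ask whether $\rksat(G_n,F)/n$ converges in probability to $a_F$. We show that it does. Since $a_F\leq\lfloor c_F\rfloor$ by Lemma~\ref{lm:Kalai}, their bound follows as well.

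\begin{theorem}
For every graph $F$ with at least one edge, whp
$$
\rksat(K_n,F)\leq\rksat(G_n,F)\leq\rksat(K_n,F)+O(\log n).
$$
\label{th:random}
\end{theorem}

Set $a=a_F$. By Theorem~\ref{th:main}, we may fix $t\geq v+2$ such that
\begin{equation}
\rksat(K_{v+t},F)<(a+1)t.
\label{eq:t}
\end{equation}
As in~\cite{TZrank}, a set of logarithmic size will play the role of $[v]$.

\begin{lemma}
There is a constant $L$ such that, for $X=[\lceil L\ln n\rceil]$, whp
\begin{itemize}
\item[(i)] every set of at least $|X|$ vertices of $G_n$ contains a $t$-clique;
\item[(ii)] every set of at most $t$ vertices has a $v$-clique among its common neighbours in $X$.
\end{itemize}
\label{lm:cliques}
\end{lemma}

\begin{proof}
Removing a maximal family of edge-disjoint $t$-cliques from $K_m$ leaves a $K_t$-free graph, so by Tur\'{a}n's theorem the family has $\Omega(m^2)$ members. Thus, for large $m$, a fixed $m$-set contains no $t$-clique of $G_n$ with probability at most $e^{-cm^2}$, where $c=c(p,t)>0$. Take $m=\lceil(2/c)\ln n\rceil$. As $n^me^{-cm^2}\to0$, whp every $m$-set contains a $t$-clique. This gives (i) for $L\geq2/c$.

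For a fixed set of at most $t$ vertices, the number of common neighbours in $X$ stochastically dominates $\mathrm{Bin}(|X|-t,p^t)$. If $L$ is large enough, the Chernoff bound shows that this number is less than $m$ with probability at most $n^{-t-1}$. The union bound gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Assume that (i) and (ii) hold. We repeatedly use that, in a clique with at least $v$ vertices, every edge lies in a copy of $F$ and so is spanned by the other edges.

By (ii), adding any missing edge to $G_n$ creates a clique of size $v+2$. Hence $E(G_n)$ spans every weakly $F$-saturated matroid on $E(K_n)$. Restricting one of the largest rank to $E(G_n)$ gives the lower bound.

Now let $M$ be a weakly $F$-saturated matroid on $E(G_n)$ of the largest rank. Let $E_u$ be the set of edges of $G_n$ inside $[u]$, and let $\rho(u)=\rk_M(E_u)-\rk_M(E_{u-1})$.

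\begin{claim}
Let $u\notin X$, and let $R\subset X$ be a $v$-clique of neighbours of $u$. Then $E_{u-1}$ and the $v$ edges from $u$ to $R$ together span $E_u$.
\label{cl:star}
\end{claim}

\begin{proof}
Let $x<u$ be a neighbour of $u$. By (ii), there is a $v$-clique $R'\subset X$ of common neighbours of $R\cup\{u,x\}$. For each $y\in R'$, the clique $R\cup\{u,y\}$ shows that $uy$ is spanned. The clique $R'\cup\{u,x\}$ then shows that $ux$ is spanned.
\end{proof}

By (ii) and the claim, $\rho(u)\leq v$ for all $u\notin X$. Suppose that at least $|X|$ vertices $u\notin X$ have $\rho(u)>a$. By (i) they contain a $t$-clique $T$, and by (ii) there is a $v$-clique $R\subset X$ of common neighbours of $T$. For each $u\in T$, Claim~\ref{cl:star} gives $a+1$ edges from $u$ to $R$ that raise the rank of $E_{u-1}$ by $a+1$. The edges chosen for smaller vertices of $T$ lie in $E_{u-1}$, so all $(a+1)t$ chosen edges form an independent set. They lie in the clique $R\cup T$, contradicting~\eqref{eq:t}.

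Summing $\rho(u)$ over $u\notin X$, we conclude that whp
\begin{equation}
\rksat(G_n,F)\leq\rksat(G_n[X],F)+an+v|X|.
\label{eq:random}
\end{equation}
The first term on the right is at most $|X|^2$, so whp $\rksat(G_n,F)\leq an+O(\log^2n)$. Applying this bound to $G_n[X]\sim G(|X|,p)$, we see that whp the first term is in fact $O(\log n)$. The upper bound now follows from~\eqref{eq:random} and Theorem~\ref{th:main}.
\end{proof}

By (ii), whp $G_n$ is weakly $F$-saturated in $K_n$, and so $\wsat(G_n,F)\geq\wsat(K_n,F)$. Together with Corollary~\ref{cor:fails}, this shows that whp~\eqref{eq:fails} holds for $G=G_n$ and $F=D_k$, for every fixed even $k\geq4$.

\section{Weak saturation rank of other host structures}
\label{sc:other}

The last paragraph of the proof of Theorem~\ref{th:main} applies to any integer sequence $f$ that satisfies~\eqref{eq:two-sided} with bounded non-negative integers $d_n$. This recovers two more results from~\cite[Section 5]{TZrank}. The definitions for hypergraphs are the same as for graphs.

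\begin{theorem}[\cite{TZrank}]
Let $F$ have $v$ vertices and at least one edge. In each of the following cases, $\rksat(G,F)=an+C$ for some integers $a,C$ and all large $n$.
\begin{itemize}
\item[(a)] $G$ is the complete $r$-uniform hypergraph on $[n]$, $r\geq2$, and $F$ is an $r$-uniform hypergraph of sharpness at most $2$, i.e.\ some pair of vertices lies in exactly one edge of $F$.
\item[(b)] $G$ is the complete $q$-partite graph with parts of size $n$, and $F$ is a $q$-partite graph.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n>v$, and fix a weakly $F$-saturated matroid on $E(G)$ of the largest rank $f(n)$.

(a) We use Tuza's construction~\cite{Tuza}. Let the pair $S$ lie only in the edge $e_0$ of $F$. Given an edge $e$ of $G$ with at least two vertices outside $[v]$, embed $F$ so that $e_0$ goes to $e$, the pair $S$ goes outside $[v]$, and $V(F)\setminus e_0$ goes into $[v]$. Every other edge of this copy has fewer vertices outside $[v]$ than $e$ does. By induction, the edges with at most one vertex outside $[v]$ span the matroid, and so contain a basis. The minimum degree $d_n\leq\binom{v}{r-1}$ of a vertex outside $[v]$ in this basis satisfies~\eqref{eq:two-sided}, for the same reasons as before.

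(b) Mark $v$ vertices in each part. Any edge with two unmarked ends lies in a copy of $F$ whose other vertices are marked, since we may permute the colours in a proper $q$-colouring of $F$. So there is a basis in which every edge has a marked end. In each part, choose an unmarked vertex of minimum degree in this basis, and let $d_n\leq q^2v$ be the sum of these $q$ degrees. Counting the edges at unmarked vertices gives the left inequality in~\eqref{eq:two-sided}, and deleting the $q$ chosen vertices gives the right one.
\end{proof}

\section{Open questions}
\label{sc:questions}

Neither our proof of Theorem~\ref{th:main} nor the one in~\cite{TZrank} says when the linear behaviour begins. Can $N_F$ be bounded by an explicit function of $v$?

We also do not know whether the error term in Theorem~\ref{th:random} is needed. Is it true that, for every $F$, whp $\rksat(G(n,p),F)=\rksat(K_n,F)$?

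\end{document}
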